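\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zyg}[1]{\mathscr{C}^{#1}}
\newcommand{\Zygloc}[1]{\mathscr{C}^{#1}_{\mathrm{loc}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\zb}{\overline{z}}
\newcommand{\Span}{\operatorname{span}_{\C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Sharp Integrability Theorem\\ for Elliptic Structures}
\author{Claude}
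\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street proved that an elliptic structure of Zygmund class $\Zyg{s+1}$, $s>0$, can be put in
Nirenberg's normal form by a chart of class $\Zyg{s+2}$. We give a short proof of this theorem,
which yields the Newlander--Nirenberg theorem as a special case and does not assume it.
The coordinates are limits of solutions of linear least squares problems on one fixed ball,
the $k$th problem having the weight $e^{-k|x|^2}$. Convergence rests on one integration by parts
for compactly supported functions. The sharp regularity then follows from the interior
Schauder estimates.
\end{abstract}

\section{Introduction}
Let $s\in(0,\infty]\cup\{\omega\}$. We write $\Zyg{s}$ for the Zygmund class of order $s$; here
$\Zyg{\infty}$ means smooth, $\Zyg{\omega}$ means real analytic, and adding a number to $\infty$ or
$\omega$ has no effect. Suppose that $M$ is a $\Zyg{s+2}$ manifold carrying a $\Zyg{s+1}$ elliptic
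structure $\sL$, that is, a sub-bundle of $\C TM$ which is closed under brackets and satisfies
$\sL+\overline{\sL}=\C TM$ (details are in Sections~\ref{Sec::Spaces} and~\ref{Sec::Bundles}).
Let $r$ be the rank of $\sL\cap\overline{\sL}$ and $n+r$ the rank of $\sL$. The model is
$\R^r\times\C^n$, with coordinates $x=(t,z)$ and the structure
\[
\sD:=\Span\left\{\frac{\partial}{\partial t_1},\ldots,\frac{\partial}{\partial t_r},
\frac{\partial}{\partial\zb_1},\ldots,\frac{\partial}{\partial\zb_n}\right\}.
\]
We denote by $B(\rho)$ the open ball $\{|x|<\rho\}$ in $\R^r\times\C^n$. Our purpose is to give a new
proof of the following result.

\begin{thm}[Street {\cite[Theorem 1.1]{Street}}]\label{Thm::Main}
Every point of $M$ has an open neighborhood $V$ admitting a $\Zyg{s+2}$ diffeomorphism
$\Phi:B(1)\to V$ with
\[
d\Phi(x)\,\sD=\sL_{\Phi(x)},\quad\forall x\in B(1).
\]
\end{thm}

The analytic case is classical and the smooth case is due to Nirenberg \cite{Nirenberg}. The case
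$r=0$ is the Newlander--Nirenberg theorem \cite{NN}, with the gain of one derivative obtained by
Malgrange \cite{Malgrange}. We use none of these results. Apart from the elementary calculus of
Zygmund spaces, we quote only textbook interior regularity for one linear, scalar, second order
elliptic equation (Theorem~\ref{Thm::Elliptic}).

Sections~\ref{Sec::Spaces} and~\ref{Sec::Bundles} contain definitions, and an equivalent form of
Theorem~\ref{Thm::Main} in terms of atlases. Section~\ref{Sec::Tech} constructs the coordinates; the
new step is Lemma~\ref{Lemma::Step}. Section~\ref{Sec::Proof} deduces Theorem~\ref{Thm::Main}, and
Appendix~\ref{Sec::PDE} states the elliptic theory we quote.

\subsection{The Main Idea}
After a dilation, $\sL$ is spanned on $B(2)$ by commuting vector fields $L=(L_1,\ldots,L_{n+r})$
which nearly annihilate $z_1,\ldots,z_n$. We must correct each $z_j$ to an exact solution of $Lw=0$.
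Given an approximate solution $f$, we replace it by $f+h$, where $h$ vanishes on $\partial B(2)$ and
minimizes
\[
\int_{B(2)}\left(|L(f+h)|^2+|h|^2\right)e^{-k|x|^2}\,dx.
\]
This does not increase the weighted energy $\int|Lf|^2e^{-k|x|^2}$, and an integration by parts shows
that only a fraction $O(1/k)$ of it remains in $B(1)$. We make no attempt to control the error
outside $B(1)$. Instead we raise $k$ to $k+1$, which multiplies the weight there by at most $e^{-1}$.
The energy is therefore halved at each step. On $B(1/2)$ the weight loses at most a factor
$e^{1/4}<2$ per step, so the corrections are summable on that ball.

\subsection{Some Further Comments}
Street's proof follows Malgrange's, as do the extensions by Hill and Taylor \cite{HillTaylor} and Yao
\cite{Yao}. It solves a quasilinear elliptic system for a preliminary change of variables, shows by
means of a second nonlinear system that the structure has become real analytic, and ends with the
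holomorphic Frobenius theorem. The proofs in \cite{NN,NW} solve nonlinear integral equations. Those of
Webster \cite{Webster} and Gong \cite{Gong} combine homotopy formulas with a rapidly convergent
sequence of coordinate changes. The argument below solves no nonlinear equation and needs no integral
kernel, and analyticity plays no role in it unless $s=\omega$.

The closest earlier work is the $L^2$ approach of Kohn \cite{Kohn} and H\"ormander
\cite{HormanderFN}, \cite[\S5.7]{HormanderSCV}; see \cite{JYY} for a recent development. From it we take
the plan of dilating, correcting the functions $z_j$ in $L^2$, and applying interior regularity.
Lemma~\ref{Lemma::Basic} is the easiest, compactly supported, case of the basic inequality of Morrey,
Kohn, and H\"ormander. Those proofs go on to solve the inhomogeneous system $Lu=g$ on a pseudoconvex
domain, and for this they need the inequality on the domain of a Hilbert space adjoint. That requires
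either an analysis at the boundary, or weights growing at the boundary together with a density
theorem. Raising the weight replaces all of this: a fixed cutoff function suffices, and the existence
of each correction is the Riesz representation theorem in $H^1_0$.

For a fixed weight, our minimization is a step of the proximal point method \cite{Rockafellar}, and
suppressing cutoff errors by a large exponential weight is familiar from Carleman estimates. To our
knowledge, the iteration with a changing weight is new. Finally, \cite[Section 7]{Street} also records
the dependence of various constants, for use in a companion paper. This is not part of
Theorem~\ref{Thm::Main}, and we do not pursue it.

\section{Function Spaces}\label{Sec::Spaces}
Put $\Delta_yf(x):=f(x+y)-f(x)$. On a ball or on $\R^N$, the space $\Zyg{\tau}$ is the H\"older space
of exponent $\tau$ if $0<\tau<1$, while $\Zyg{1}$ consists of the bounded continuous $f$ with
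$|\Delta_y\Delta_yf|\le C|y|$. For $l\in\N$ and $0<\tau\le1$, we say $f\in\Zyg{l+\tau}$ if its
derivatives of order at most $l$ lie in $\Zyg{\tau}$. The subscript ``loc'' has its usual meaning.
We write $H^l$ for the $L^2$ Sobolev spaces, and $H^1_0$ for the closure of $C_c^\infty$ in $H^1$.
Functions are complex valued.

We use the usual calculus of Zygmund spaces, on which the notion of a $\Zyg{\sigma}$ manifold already
depends. The spaces $\Zygloc{\sigma}$ decrease as $\sigma$ increases, and are closed under products
and under reciprocals of nowhere vanishing functions. For $\sigma>1$, the class of $\Zygloc{\sigma}$
maps is closed under composition, and under inversion of $C^1$ diffeomorphisms.\footnote{For integer
$\sigma$, the chain rule reduces the last two assertions to the H\"older case and the following fact:
if $f\in\Zyg{1}$ and $g\in\Zyg{3/2}$, then $f\circ g\in\Zyg{1}$ locally. This holds because
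$g(x\pm y)=g(x)\pm dg(x)y+O(|y|^{3/2})$ and $f\in\Zyg{2/3}$.}
The next standard fact is needed only when $s$ is an integer.

\begin{lemma}\label{Lemma::Difference}
If $\sigma>0$, $f\in\Zygloc{\sigma+1/2}(\Omega)$, and $B\Subset\Omega$ is a ball, then
$\|\Delta_yf\|_{\Zyg{\sigma}(B)}=O(|y|^{1/2})$ as $y\to0$.
\end{lemma}
\begin{proof}
Using a cutoff, we may assume $f\in\Zyg{\sigma+1/2}(\R^N)$. If $f_0,f_1,\ldots$ are the
Littlewood--Paley pieces of $f$, then $\|f\|_{\Zyg{\tau}}$ is comparable to
$\sup_l2^{l\tau}\|f_l\|_\infty$ for each $\tau>0$ \cite[\S2.5.7]{Triebel}. Bernstein's inequality gives
$\|\Delta_yf_l\|_\infty\le C\min\{1,2^l|y|\}\|f_l\|_\infty\le C|y|^{1/2}2^{l/2}\|f_l\|_\infty$, and the
lemma follows.
\end{proof}

\section{Bundles and E-manifolds}\label{Sec::Bundles}
Let $M$ be a $\Zyg{s+2}$ manifold, meaning that its transition maps are $\Zygloc{s+2}$.

\begin{defn}
A \emph{$\Zyg{s+1}$ elliptic structure} on $M$ is a family of subspaces
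$\sL_\zeta\subseteq\C T_\zeta M$ of constant dimension such that: $\sL$ is locally spanned by
$\Zygloc{s+1}$ vector fields; the bracket of two local $\Zygloc{s+1}$ sections of $\sL$ is a section of
$\sL$; and $\sL_\zeta+\overline{\sL_\zeta}=\C T_\zeta M$ for all $\zeta\in M$.
\end{defn}

Since $\dim(\sL_\zeta\cap\overline{\sL_\zeta})=2\dim\sL_\zeta-\dim M$, the numbers $r$ and $n$ do not
depend on $\zeta$. We set
\[
m:=n+r=\dim\sL_\zeta,\qquad N:=2n+r=\dim M.
\]

\begin{defn}
An \emph{E-atlas} on $M$ is an atlas of $\Zyg{s+2}$ diffeomorphisms onto open subsets of
$\R^r\times\C^n$, such that the differentials of the transition maps preserve $\sD$. It \emph{induces}
the bundle obtained by pulling back $\sD$ by its charts.
\end{defn}

The second form of Street's theorem \cite[Section 4]{Street} is an immediate consequence of the first.

\begin{cor}\label{Cor::Atlas}
A family of subspaces $\sL_\zeta\subseteq\C T_\zeta M$ is a $\Zyg{s+1}$ elliptic structure if and only
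if it is induced by an E-atlas. The union of two E-atlases inducing $\sL$ is again an E-atlas.
\end{cor}
\begin{proof}
The pullbacks of the $\partial/\partial t_i$ and $\partial/\partial\zb_j$ by a chart are commuting
$\Zygloc{s+1}$ vector fields which, with their conjugates, span $\C TM$. So an induced bundle is an
elliptic structure. Conversely, by Theorem~\ref{Thm::Main}, an elliptic structure $\sL$ is carried to
$\sD$ by some chart near each point. The transition map between any two such charts preserves $\sD$,
which gives both existence and the last assertion.
\end{proof}

\section{The Main Technical Result}\label{Sec::Tech}
Identify $\R^r\times\C^n$ with $\R^N$, and set
\[
(D_1,\ldots,D_m):=\left(\frac{\partial}{\partial t_1},\ldots,\frac{\partial}{\partial t_r},
2\frac{\partial}{\partial\zb_1},\ldots,2\frac{\partial}{\partial\zb_n}\right).
\]
In this section we are given vector fields on $B(2)$ satisfying
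\begin{equation}\label{Eqn::Form}
L_a=D_a+\sum_{j=1}^nA_{aj}\frac{\partial}{\partial z_j},\qquad [L_a,L_b]=0,\qquad 1\le a,b\le m,
\end{equation}
where $A=(A_{aj})\in C^1(\overline{B(2)})$. We put $\epsilon:=\|A\|_{C^1(\overline{B(2)})}$ and
$Lv:=(L_1v,\ldots,L_mv)$. A constant is \emph{admissible} if it depends only on $n$ and $r$, and
$X\lesssim Y$ means $X\le CY$ with $C$ admissible.

\begin{thm}\label{Thm::Tech}
There is an admissible $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$, there are
$w_1,\ldots,w_n\in C^1(B(1/4))$ with the following properties.
\begin{enumerate}[(i)]
\item\label{Item::Solve} $Lw_j=0$.
\item\label{Item::Close} $\|w_j-z_j\|_{C^1(B(1/4))}\lesssim\epsilon$.
\item\label{Item::Reg} If $s\in(0,\infty]\cup\{\omega\}$ and $A\in\Zygloc{s+1}$, then
$w_j\in\Zygloc{s+2}(B(1/4))$.
\end{enumerate}
\end{thm}

From now on $\epsilon\le\epsilon_0\le1$. The norm and inner product of $L^2(B(2))$, for scalar or
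vector valued functions, are written $\|\cdot\|$ and $\ip{\cdot}{\cdot}$, and a star denotes the formal
adjoint. We take $\epsilon_0$ so small that $|Lv-Dv|\le\frac12|\nabla v|$ pointwise, for every $v$.
The symbols of the $D_a$ satisfy $\sum_a|D_a(\xi)|^2=|\xi|^2$ for $\xi\in\R^N$. Thus
$\|Dv\|=\|\nabla v\|$ on $H^1_0$ by Plancherel's theorem, and so
\begin{equation}\label{Eqn::Garding}
\|\nabla v\|\le2\|Lv\|,\quad\forall v\in H^1_0(B(2)).
\end{equation}
Writing $L_a=\sum_{p=1}^N\ell_{ap}\partial_p$ in real coordinates, we define
\[
P:=\sum_aL_a^*L_a=-\sum_{p,q}\partial_p\,c_{pq}\,\partial_q,\qquad
c_{pq}:=\sum_a\overline{\ell_{ap}}\,\ell_{aq}.
\]
For real $\xi$ we have $\sum c_{pq}\xi_p\xi_q=\sum_a|L_a(\xi)|^2\ge\frac14|\xi|^2$. Hence
Theorem~\ref{Thm::Elliptic} applies to $P$.

\subsection{A Reduction}
Theorem~\ref{Thm::Tech} follows by elliptic regularity from the next statement, which says that an
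approximate solution is close to an exact one.

\begin{prop}\label{Prop::Exist}
If $\epsilon_0$ is a sufficiently small admissible constant, then for every $f\in H^1(B(2))$ there is
$w\in H^1(B(1/2))$ with $Lw=0$ and $\|w-f\|_{H^1(B(1/2))}\lesssim\|Lf\|$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm::Tech}]
If $Lv=g$, then $Pv=-\Div F$ with $F_p=\sum_a\overline{\ell_{ap}}g_a$. So for balls
$B'\Subset B\subseteq B(2)$ and non-integer $\sigma>0$, Theorem~\ref{Thm::Elliptic}\ref{Item::Schauder}
gives
\begin{equation}\label{Eqn::Schauder}
\|v\|_{\Zyg{\sigma+1}(B')}\le C\left(\|v\|_{H^1(B)}+\|Lv\|_{\Zyg{\sigma}(B)}\right)
\end{equation}
whenever $A\in\Zyg{\sigma}(B)$ and the right side is finite. Here $C$ depends only on $n$, $r$,
$\sigma$, the balls, and a bound for $\|A\|_{\Zyg{\sigma}(B)}$.

Let $w_j$ be given by Proposition~\ref{Prop::Exist} with $f=z_j$, so that \ref{Item::Solve} holds.
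Since $L_az_j=A_{aj}$, we have $\|w_j-z_j\|_{H^1(B(1/2))}\lesssim\epsilon$ and
$L_a(w_j-z_j)=-A_{aj}$. Now \eqref{Eqn::Schauder} with $\sigma=1/2$, $B=B(1/2)$, and $B'=B(1/4)$
proves \ref{Item::Close}.

For \ref{Item::Reg}, write $w=w_j$. If $s$ is finite and not an integer, apply \eqref{Eqn::Schauder}
to $w$ with $\sigma=s+1$. This also settles $s=\infty$. If $s=\omega$, use $Pw=0$ and
Theorem~\ref{Thm::Elliptic}\ref{Item::Analytic}. Finally, let $s$ be a positive integer, put
$\sigma=s+\frac12$, and fix balls $B'\Subset B\Subset B(1/4)$. By \eqref{Eqn::Schauder},
$w\in\Zygloc{\sigma+1}\subset C^2$, and so $\|\Delta_yw\|_{H^1(B)}=O(|y|)$. Translating the equation
$Lw=0$ gives
\[
L_a\Delta_yw=-\sum_{i=1}^n(\Delta_yA_{ai})\,\frac{\partial w}{\partial z_i}(\cdot+y),
\]
which is $O(|y|^{1/2})$ in $\Zyg{\sigma}(B)$ by Lemma~\ref{Lemma::Difference}. Hence
$\|\Delta_yw\|_{\Zyg{s+3/2}(B')}=O(|y|^{1/2})$ by \eqref{Eqn::Schauder}. For $|\alpha|=s+1$, it follows
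that on $B'$
\[
|\Delta_y\Delta_y\partial^\alpha w|\le|y|^{1/2}\|\Delta_y\partial^\alpha w\|_{\Zyg{1/2}(B')}=O(|y|).
\]
That is, $w\in\Zygloc{s+2}$.
\end{proof}

The remainder of this section proves Proposition~\ref{Prop::Exist}. It involves a parameter $k\ge1$,
and we stress that admissible constants do not depend on $k$.

\subsection{An Integration by Parts}
Set $\varphi(x):=|x|^2/2$ and
\[
T_a:=e^{-k\varphi}L_ae^{k\varphi}=L_a+k(L_a\varphi),\qquad
S_a:=-\Lb_a+k(\Lb_a\varphi),\qquad d_a:=\Div L_a.
\]
Then $|d_a|\lesssim\epsilon$, $T_a^*=S_a-\overline{d_a}$, and $S_a^*=T_a+d_a$. (We use $S_a$ in place of
$T_a^*$ because its coefficients are $C^1$.) By \eqref{Eqn::Garding},
\begin{equation}\label{Eqn::GardingT}
\|\nabla v\|\lesssim\|Tv\|+k\|v\|,\quad\forall v\in H^1_0(B(2)).
\end{equation}

\begin{lemma}\label{Lemma::Basic}
If $\epsilon_0$ is a sufficiently small admissible constant, then for all $k\ge1$ and
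$u=(u_1,\ldots,u_m)\in H^1_0(B(2);\C^m)$,
\[
k\|u\|^2\le\Big\|\sum_aS_au_a\Big\|^2+\sum_{a<b}\|T_au_b-T_bu_a\|^2.
\]
\end{lemma}
\begin{proof}
Call the right side $Q$, and write $\|Tu\|^2=\sum_{a,b}\|T_au_b\|^2$. Both sides of the inequality are
continuous on $H^1_0$, so we may assume $u\in C_c^\infty$. Expanding the squares and integrating by
parts,
\[
Q=\|Tu\|^2+\sum_{a,b}\big(\ip{S_au_a}{S_bu_b}-\ip{T_bu_a}{T_au_b}\big)
=\|Tu\|^2+\sum_{a,b}\ip{(S_b^*S_a-T_a^*T_b)u_a}{u_b}.
\]
We have
\begin{align*}
S_b^*S_a-T_a^*T_b&=[T_b,S_a]+d_bS_a+\overline{d_a}T_b\\
&=k\big(L_b\Lb_a\varphi+\Lb_aL_b\varphi\big)+[\Lb_a,L_b]+d_bS_a+\overline{d_a}T_b\\
&=2k\big(D_b\overline{D}_a\varphi\big)+R_{ab},
\end{align*}
where $|R_{ab}v|\lesssim\epsilon(|\nabla v|+k|v|)$ pointwise, since every term of $R_{ab}$ contains a
factor of $A$, $\overline{A}$, or one of their first derivatives. The matrix
$(D_b\overline{D}_a\varphi)$ is diagonal, with diagonal entries $1$ or $2$. Using
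\eqref{Eqn::GardingT}, we obtain
\[
Q\ge\|Tu\|^2+2k\|u\|^2-C\epsilon\big(\|Tu\|+k\|u\|\big)\|u\|,
\]
with $C$ admissible. If $C\epsilon_0\le\frac12$, the right side is at least
$(\frac32k-\frac1{16})\|u\|^2\ge k\|u\|^2$.
\end{proof}

\subsection{Raising the Weight}
Fix $\epsilon_0$ as in Lemma~\ref{Lemma::Basic}, and define
\[
\|v\|_k^2:=\|e^{-k\varphi}v\|^2=\int_{B(2)}|v|^2e^{-k|x|^2}\,dx.
\]

\begin{lemma}\label{Lemma::Step}
There is an admissible integer $k_0\ge1$ such that, for all $k\ge k_0$ and $f\in H^1(B(2))$, there is
$h\in H^1_0(B(2))$ with
\[
\|L(f+h)\|_{k+1}^2\le\frac12\|Lf\|_k^2,\qquad\|h\|_k+\|\nabla h\|_k\lesssim k\|Lf\|_k.
\]
\end{lemma}
\begin{proof}
By \eqref{Eqn::Garding}, $(\|Lh\|_k^2+\|h\|_k^2)^{1/2}$ is an equivalent Hilbert norm on $H^1_0(B(2))$,
for each fixed $k$. Hence $\|L(f+h)\|_k^2+\|h\|_k^2$ has a minimizer $h\in H^1_0(B(2))$. Put
\[
G:=e^{-k\varphi}L(f+h),\qquad v:=e^{-k\varphi}h.
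\]
Comparison with the competitor $0$ gives
\begin{equation}\label{Eqn::Energy}
\|G\|^2+\|v\|^2\le\|Lf\|_k^2.
\end{equation}
Since $Tv=G-e^{-k\varphi}Lf$ and $e^{-k\varphi}\nabla h=\nabla v+kxv$, the second assertion follows from
\eqref{Eqn::GardingT} and \eqref{Eqn::Energy}.

Varying $h$ in the direction $e^{k\varphi}\psi$, with $\psi\in C_c^\infty(B(2))$, gives
$\ip{G}{T\psi}+\ip{v}{\psi}=0$. That is, in the sense of distributions,
\begin{equation}\label{Eqn::Div}
\sum_aT_a^*G_a=-v.
\end{equation}
Equivalently, $P(f+h)=-h-2k\sum_a(\Lb_a\varphi)L_a(f+h)$. The right side is in $L^2$, so
$f+h\in H^2_{\mathrm{loc}}(B(2))$ by Theorem~\ref{Thm::Elliptic}\ref{Item::H2}. Therefore
$G\in H^1_{\mathrm{loc}}$, and
\begin{equation}\label{Eqn::Curl}
T_aG_b-T_bG_a=e^{-k\varphi}[L_a,L_b](f+h)=0.
\end{equation}
This is our only use of the hypothesis $[L_a,L_b]=0$.

Fix, once and for all, $\chi\in C_c^\infty(B(2))$ with $\chi=1$ on $B(1)$, and let
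$u:=\chi G\in H^1_0$. By \eqref{Eqn::Div} and \eqref{Eqn::Curl},
\[
\sum_aS_au_a=-\chi v+\sum_a\big(\chi\overline{d_a}-\Lb_a\chi\big)G_a,\qquad
T_au_b-T_bu_a=(L_a\chi)G_b-(L_b\chi)G_a.
\]
The coefficients on the right are bounded independently of $k$. So Lemma~\ref{Lemma::Basic} and
\eqref{Eqn::Energy} give an admissible $C_0>0$ with
\[
k\int_{B(1)}|G|^2\le k\|u\|^2\le C_0\|Lf\|_k^2.
\]
Using \eqref{Eqn::Energy} once more,
\[
\|L(f+h)\|_{k+1}^2=\int_{B(2)}|G|^2e^{-|x|^2}
\le\int_{B(1)}|G|^2+\frac1e\int_{B(2)\setminus B(1)}|G|^2
\le\left(\frac{C_0}{k}+\frac1e\right)\|Lf\|_k^2.
\]
As $\frac18+\frac1e<\frac12$, any integer $k_0\ge8C_0$ will do.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop::Exist}]
Let $f_{k_0}:=f$. For $k\ge k_0$ let $f_{k+1}:=f_k+h_k$, where $h_k$ is given by
Lemma~\ref{Lemma::Step} applied to $k$ and $f_k$. By induction,
$\|Lf_k\|_k\le2^{-(k-k_0)/2}\|Lf\|$. On $B(1/2)$ we have $1\le e^{k/4}e^{-k|x|^2}$, and therefore
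\[
\|Lf_k\|_{L^2(B(1/2))}+\|h_k\|_{H^1(B(1/2))}\lesssim ke^{k/8}\|Lf_k\|_k\lesssim k\theta^k\|Lf\|,
\qquad\theta:=\frac{e^{1/8}}{\sqrt2}<1.
\]
Thus $f_k$ converges in $H^1(B(1/2))$ to $w:=f+\sum_{k\ge k_0}h_k$. This limit satisfies $Lw=0$ and
$\|w-f\|_{H^1(B(1/2))}\lesssim\|Lf\|$.
\end{proof}

\section{Proof of the Main Result}\label{Sec::Proof}
It remains to put $\sL$ in the form \eqref{Eqn::Form}, which is done in the usual way.

\begin{lemma}\label{Lemma::Normal}
Given $\zeta\in M$ and $\epsilon_1>0$, there is a $\Zyg{s+2}$ chart, centered at $\zeta$ and with image
containing $\overline{B(2)}$, in which $\sL$ is spanned by vector fields \eqref{Eqn::Form} with
$A\in\Zygloc{s+1}$ and $\|A\|_{C^1(\overline{B(2)})}\le\epsilon_1$.
\end{lemma}
\begin{proof}
The space $\sL_\zeta\cap\overline{\sL_\zeta}$ is invariant under conjugation, so it has a basis
$e_1,\ldots,e_r$ of real vectors. Complete it to a basis $e_1,\ldots,e_m$ of $\sL_\zeta$. The $N$ real
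vectors $e_a$ ($a\le r$) and $\operatorname{Re}e_a$, $\operatorname{Im}e_a$ ($a>r$) span
$\sL_\zeta+\overline{\sL_\zeta}=\C T_\zeta M$, and hence form a basis of $T_\zeta M$. Composing any chart
centered at $\zeta$ with a real linear map, we may therefore assume $e_a=D_a$ at $0$.

Near $0$, the projection onto $\sD$ along $\Span\{\partial/\partial z_j\}$ is then an isomorphism from
$\sL_x$ to $\sD$. Let $L_a$ be the section of $\sL$ which projects to $D_a$. It has the form
$D_a+\sum_jA_{aj}\,\partial/\partial z_j$ with $A(0)=0$, and $A\in\Zygloc{s+1}$ by Cramer's rule. The
bracket $[L_a,L_b]$ is a section of $\sL$ which projects to $0$, so it vanishes.

Finally, in the coordinates $x/\lambda$, the vector fields $\lambda L_a$ have the same form, with $A$
replaced by $A(\lambda\,\cdot)$. Since $A$ is $C^1$ and $A(0)=0$, we have
$\|A(\lambda\,\cdot)\|_{C^1(\overline{B(2)})}=O(\lambda)$. Take $\lambda>0$ small.
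\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}]
Work in the chart of Lemma~\ref{Lemma::Normal}, with $\epsilon_1\le\epsilon_0$, and let
$w_1,\ldots,w_n$ be as in Theorem~\ref{Thm::Tech}. The map
\[
F:=(t_1,\ldots,t_r,w_1,\ldots,w_n):B(1/4)\to\R^r\times\C^n
\]
is $\Zygloc{s+2}$ by \ref{Item::Reg}, and $|dF(0)-I|\lesssim\epsilon_1$ by \ref{Item::Close}. If
$\epsilon_1$ is small, $F$ is therefore a $\Zyg{s+2}$ diffeomorphism from a neighborhood of $0$ onto a
neighborhood of $F(0)$. By \ref{Item::Solve}, $dz_j(dF\,L_a)=L_aw_j=0$ for all $a$ and $j$. Since $\sD$
is the common kernel of $dz_1,\ldots,dz_n$, this says $dF(x)\sL_x\subseteq\sD$. Near $0$ both spaces
have dimension $m$, so they are equal. For small $\eta>0$, the map $\Phi(x):=F^{-1}(F(0)+\eta x)$ and
the set $V:=\Phi(B(1))$ have the required properties.
\end{proof}

\appendix
\section{Elliptic PDEs}\label{Sec::PDE}
Here we state the classical interior regularity results used above. They concern a single determined
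equation, and have nothing to do with formal integrability.

\begin{thm}\label{Thm::Elliptic}
Let $B'\Subset B$ be balls in $\R^N$, and let $P=-\sum_{p,q}\partial_p\,c_{pq}\,\partial_q$, where the
$c_{pq}\in C^1(\overline{B})$ are complex valued and
$\operatorname{Re}\sum c_{pq}\xi_p\xi_q\ge\frac14|\xi|^2$ for all $\xi\in\R^N$. Let $v\in H^1(B)$.
\begin{enumerate}[(a)]
\item\label{Item::H2} If $Pv\in L^2(B)$, then $v\in H^2_{\mathrm{loc}}(B)$.
\item\label{Item::Schauder} If $\sigma>0$ is not an integer, $c_{pq}\in\Zyg{\sigma}(B)$, and
$Pv=\Div F$ with $F\in\Zyg{\sigma}(B;\C^N)$, then $v\in\Zyg{\sigma+1}(B')$ and
\[
\|v\|_{\Zyg{\sigma+1}(B')}\le C\left(\|v\|_{H^1(B)}+\|F\|_{\Zyg{\sigma}(B)}\right),
\]
where $C$ depends only on $N$, $\sigma$, $B$, $B'$, and a bound for the norms
$\|c_{pq}\|_{\Zyg{\sigma}(B)}$.
\item\label{Item::Analytic} If the $c_{pq}$ are real analytic and $Pv=0$, then $v$ is real analytic.
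\end{enumerate}
\end{thm}

Written in terms of $\operatorname{Re}v$ and $\operatorname{Im}v$, the operator $P$ is a real system in
divergence form satisfying the Legendre--Hadamard condition. Part \ref{Item::H2} is then the difference
quotient theorem \cite[\S4.3]{GM}. Part \ref{Item::Schauder} is the interior Schauder estimate
\cite[\S5.4]{GM}, the case $\sigma>1$ following from the case $\sigma<1$ by differentiating the
equation. Part \ref{Item::Analytic}, which we use only for $s=\omega$, is
\cite[Theorem 7.5.1]{HormanderLPDO}.

\end{document}
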